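\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\numberwithin{equation}{section}

\def\D{\mathbb D}
\def\T{\mathbb T}
\def\Pr{\mathbb P}
\def\Ex{\mathbb E}
\def\CP{\mathcal P}
\def\CF{\mathcal F}
\def\CB{\mathcal B}
\def\CC{\mathcal C}
\def\CD{\mathcal D}
\def\CT{\mathcal T}

\title[Carleson's theorem for MT series]{A Carleson-Hunt theorem for Malmquist-Takenaka series with arbitrary zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42A20, 42A50; Secondary 30J10, 60J65}
\keywords{Takenaka basis, Carleson's theorem, Blaschke products, Brownian motion}

\begin{document}

\begin{abstract}
Every sequence in the unit disc can be reordered so that the maximal partial sum operator of its Malmquist-Takenaka series is bounded on $L^p$, $1<p<\infty$, with a constant depending only on $p$. The order is explicit and does not depend on $p$. In this order, the series of every $H^p$ function converges almost everywhere. We also characterize the subsets of the disc in which no reordering is ever needed: they are the porous ones. Both results come from a conformally invariant criterion, which we prove by following the partial sums along Brownian motion. The argument does not use Carleson's theorem and contains it as a special case.
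\end{abstract}

\maketitle

\section{Introduction}

A power series in the unit disc $\D$ is built by multiplying again and again by the same M\"obius transform, $z$. Allowing a new transform at each step leads to the Malmquist-Takenaka (MT) system. Given points $a_1,a_2,\dots$ of $\D$, not necessarily distinct, set
\[
m_a(z)=\frac{z-a}{1-\overline a z},\qquad B_n=\prod_{j=1}^n m_{a_j},\qquad
\phi_n(z)=B_n(z)\frac{\sqrt{1-|a_{n+1}|^2}}{1-\overline{a_{n+1}}z},
\]
with $B_0=1$. The functions $\phi_n$ are orthonormal on the circle $\T$ with normalized measure. We write
\[
S_Nf=\sum_{n<N}\langle f,\phi_n\rangle\phi_n,\qquad Tf=T^{(a_n)}f=\sup_N|S_Nf|.
\]
By a theorem of Coifman and Peyri\`ere \cite{CP}, $S_Nf$ converges in $L^p$ for all $f\in H^p$, $1<p<\infty$, and the limit is $f$ provided that
\begin{equation}\label{basis}
\sum_n(1-|a_n|)=\infty .
\end{equation}
Much of the interest in these series comes from the freedom to adapt the zeros $a_n$ to the problem at hand, as in nonlinear phase unwinding \cite{Nah,CS,CP}. In such constructions one has little control over the location of the zeros.

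For $a_n\equiv0$, the $L^p$ boundedness of $T$ is the Carleson-Hunt theorem \cite{Car,Hunt}. Mnatsakanyan \cite{M1} asked what happens for other sequences. He proved that $T$ is bounded on $L^2$ if the zeros lie in one Stolz angle. He also showed that the largest $L^2$ norm of $T$ under the constraint $|a_n|\le r$ is of order $\sqrt{\log\frac1{1-r}}$ as $r\to1$, so no bound holds for all sequences. Later he obtained an $L^2$ bound for a particular wavelet-type sequence \cite{M2}.

All these positive results restrict the position of the zeros. An MT system, however, involves a second choice. The span of $\phi_0,\dots,\phi_{N-1}$ is determined by the unordered collection $a_1,\dots,a_N$, and every way of listing this collection gives a different basis of the same space.

\begin{Question}
Can the position of the zeros alone destroy the Carleson-Hunt theorem, whatever their order?
\end{Question}

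Our main result is that it never does.

\begin{theorem}\label{reorder}
Every finite or infinite sequence in $\D$ has a permutation $(a_n)$ such that, for all $1<p<\infty$,
\begin{equation}\label{mainbound}
\|T^{(a_n)}\|_{L^p(\T)\to L^p(\T)}\lesssim_p1 .
\end{equation}
More generally, $\|T^{(a_n)}\|_{L^p(v)\to L^p(v)}\lesssim_{p,v}1$ for every Muckenhoupt weight $v\in A_p$. The constants do not depend on the sequence. The MT series of every $f\in H^p$ converges almost everywhere, and its sum is $f$ if \eqref{basis} holds.
\end{theorem}

The permutation is easy to describe. We cut the sequence into finite consecutive blocks. In each block we rank the zeros of every dyadic annulus by their arguments, and then list all zeros of the block according to their bit-reversed ranks. The partial sums at the ends of the blocks are not changed.

For $a_n\equiv0$, Theorem \ref{reorder} consists of the theorems of Carleson, Hunt and Hunt-Young \cite{HY}. For $|a_n|\le r$, it shows that the logarithmic growth found in \cite{M1} is caused entirely by the order. It may also be compared with Kolmogorov's problem, whether every orthonormal system has a rearrangement that is a convergence system, which Lewko \cite{Lew} recently answered in the negative. Note that here we permute the zeros, and this changes the functions $\phi_n$.

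Our second result tells when every order is admissible. Call a set $E\subset\D$ \emph{porous} if there is $R<\infty$ such that each point of $\D$ lies within hyperbolic distance $R$ of a hyperbolic half-plane disjoint from $E$.

\begin{theorem}\label{porous}
Let $E\subset\D$.
\begin{enumerate}
\item If $E$ is porous, then $\|T^{(a_n)}\|_{L^p(v)\to L^p(v)}\lesssim_{R,p,v}1$ for every sequence $(a_n)$ in $E$, every $1<p<\infty$ and every $v\in A_p$.
\item If $E$ is not porous, there is a sequence in $E$ satisfying \eqref{basis} for which $T$ is unbounded on $L^p(\T)$ for every $1<p<\infty$.
\end{enumerate}
\end{theorem}

A union of Stolz angles of fixed aperture with vertices in a closed set $K\subset\T$ is porous exactly when every arc contains a subarc of comparable length that misses $K$. Thus the vertices may fill the middle-thirds Cantor set, but not the set $\{e^{i/n}\}$. This settles the problem on infinitely many approach regions raised in \cite{M1}, and extends the result there on one region to all $p$.

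The upper bounds in \cite{M1} rest on the polynomial Carleson theorem \cite{Lie,ZK}. That theory, including its axiomatic form \cite{BDJST}, requires doubling conditions on the phases, and Blaschke phases with arbitrary zeros do not satisfy them uniformly. We proceed differently. We evaluate the holomorphic functions that make up the partial sums along a Brownian path, and use only the supermartingale property of the distance between two phases. This gives a sufficient condition, Theorem \ref{criterion} below, from which both upper bounds follow. We do not claim that the condition is necessary, and we leave open the characterization of individual sequences in a given order.

The outline of the proof of Theorem \ref{criterion} goes back to Carleson \cite{Car}: one selects the frequencies with large local coefficients and controls the others by exponential estimates. The treatment of conjugate functions by Brownian motion is classical \cite{BGS,Dav}. Distributing the zeros of each dyadic annulus cyclically among several factors is a known device for Blaschke products; compare \cite{GN}. For a recent short proof of the classical theorem by real-variable methods, see \cite{FK}.

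Section \ref{sec:prelim} contains the notation and the criterion. In Section \ref{sec:window} we estimate a single window of frequencies, and in Section \ref{sec:criterion} we prove the criterion. Theorems \ref{reorder} and \ref{porous} are proved in Sections \ref{sec:reorder} and \ref{sec:porous}.

The notations $a\lesssim b$ and $a=O(b)$ mean $|a|\le Cb$, and $a\sim b$ means $a\lesssim b\lesssim a$. Subscripts indicate parameters on which $C$ may depend.

\section{Partial Sums and Brownian Motion}\label{sec:prelim}

\subsection{Partial sums and frequencies}
For $F\in L^2(\T)$, let $\CP F$ be its Poisson extension, so that $\CP F(z)=\int F\,d\omega_z$ with $\omega_z$ the harmonic measure. Let $F^+$ be the orthogonal projection of $F$ onto $H^2$, regarded also as a holomorphic function in $\D$. Since $S_t$ is the orthogonal projection onto $H^2\ominus B_tH^2$, see \cite{CP},
\begin{equation}\label{closedform}
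S_tf=f^+-B_t(\overline{B_t}f)^+,\qquad\text{so}\qquad Tf\le2\,\CC f,\quad \CC f:=\sup_{t\ge0}|(\overline{B_t}f)^+| .
\end{equation}
We call the integers $t\ge0$ \emph{frequencies}. Put
\[
\kappa(z,a)=1-|m_a(z)|^2=\frac{(1-|z|^2)(1-|a|^2)}{|1-\overline az|^2}.
\]
A \emph{run} is a finite interval of indices $I=(s,t]$, and its \emph{mass} at $z$ is
\[
d_z(I)=d_z(s,t)=d_z(t,s)=\sum_{s<j\le t}\kappa(z,a_j).
\]
Let $\Theta_{s,t}=B_t/B_s$. For $s\le t$ we have
\begin{equation}\label{theta}
\CP[\overline{B_s}B_t]=\Theta_{s,t},\qquad 1-d_z(s,t)\le|\Theta_{s,t}(z)|^2\le e^{-d_z(s,t)} .
\end{equation}
So $B_s$ and $B_t$ are almost parallel in $L^2(\omega_z)$ when $d_z(s,t)$ is small, and almost orthogonal when it is large.

\subsection{Martingales}
Let $Z_\tau$ be planar Brownian motion started at $z\in\D$ and stopped at the time $\zeta$ when it hits $\T$. Let $(\CF_\tau)$ be its usual filtration. The law of $Z_\zeta$ is $\omega_z$. For $F\in L^2(\T)$, the processes $X=\CP F(Z)$ and $Y=F^+(Z)$ are continuous martingales ending at $F(Z_\zeta)$ and $F^+(Z_\zeta)$. Write $\langle X\rangle$ for the sum of the quadratic variations of the real and imaginary parts of $X$. Since $\CP F-F^+$ is antiholomorphic, It\^o's formula gives
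\begin{equation}\label{subord}
d\langle Y\rangle\le d\langle X\rangle .
\end{equation}
The function $\kappa(\cdot,a)$ is nonnegative and superharmonic. Hence, for every run $I$ and $\lambda>0$,
\begin{equation}\label{super}
\Pr\Big(\sup_\tau d_{Z_\tau}(I)\ge\lambda\Big)\le\frac{d_z(I)}{\lambda}.
\end{equation}

We abbreviate $\|X\|_{[\sigma,\tau]}=\sup_{\sigma\le u\le\tau}|X_u-X_\sigma|$. The next lemma is a form of the John-Nirenberg inequality.

\begin{lemma}\label{JN}
Let $X,Y$ be continuous complex local martingales, defined from a stopping time $\sigma$ on and satisfying \eqref{subord}. Let $\eta,\lambda>0$. Outside an event of probability at most $4\cdot2^{-\lambda}$, for all $\tau\ge\sigma$,
\[
\|X\|_{[\sigma,\tau]}\le\eta\quad\Longrightarrow\quad\|Y\|_{[\sigma,\tau]}\le\lambda\eta .
\]
\end{lemma}

\begin{proof}
Stop both processes when $|X-X_\sigma|$ first exceeds $\eta$. For any stopping time $\nu\ge\sigma$,
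\[
\Ex\big[\langle Y\rangle_\infty-\langle Y\rangle_\nu\,\big|\,\CF_\nu\big]\le\Ex\big[|X_\infty-X_\sigma|^2\,\big|\,\CF_\nu\big]\le\eta^2 .
\]
By Doob's inequality, the conditional probability that $|Y-Y_\nu|$ ever reaches $2\eta$ is at most $1/4$. To move further than $\lambda\eta$, the continuous process $Y$ has to make $\lfloor\lambda/2\rfloor$ such moves in succession.
\end{proof}

\subsection{Regular sequences}
\begin{Definition}
Let $A\ge1$. A sequence $(a_n)$ is \emph{$A$-regular} if the following holds for every $z\in\D$, every integer $k\ge1$ and every run $I$ with $d_z(I)\le2^k$. There is a partition of $I$ into at most $2^{Ak}$ runs $J$ such that Brownian motion started at $z$ satisfies, with probability at least $1-A2^{-k}$,
\begin{equation}\label{regular}
\sum_{j\in J}\min\big(\kappa(Z_\tau,a_j),2^{-k}\big)\le Ak2^{-k}\qquad\text{for all $J$ and all $\tau\ge0$.}
\end{equation}
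\end{Definition}

The truncation matters. The path may well pass close to a zero, and then the run containing that zero becomes heavy. Condition \eqref{regular} allows this as long as only a few zeros of the run are responsible.

\begin{theorem}\label{criterion}
If $(a_n)$ is $A$-regular, $1<p<\infty$ and $v\in A_p$, then
\[
\|T^{(a_n)}\|_{L^p(v)\to L^p(v)}\lesssim_{A,p,v}1 .
\]
\end{theorem}

Initial segments of a regular sequence are regular with the same constant. By monotone convergence it is enough to treat finite sequences. In Sections \ref{sec:window} and \ref{sec:criterion} the sequence is therefore finite and $A$-regular. All constants there, and the meaning of ``large'', may depend on $A$, but not on the length of the sequence.

\section{One Window of Frequencies}\label{sec:window}

We show that Lemma \ref{JN} holds simultaneously for all frequencies in a run of controlled mass, with a logarithmic loss. The function under study will be allowed to change at stopping times.

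Let $0=\sigma_0\le\sigma_1\le\dots\le\sigma_{K+1}=\zeta$ be stopping times. Let $F_0,\dots,F_K$ be bounded random elements of a fixed finite-dimensional subspace of $L^\infty(\T)$, with $F_i$ measurable with respect to $\CF_{\sigma_i}$. For $\varphi\in L^\infty(\T)$ define
\begin{equation}\label{XY}
\begin{aligned}
X_\tau[\varphi]&=\sum_{i=0}^K\Big(\CP[\varphi F_i](Z_{\tau\wedge\sigma_{i+1}})-\CP[\varphi F_i](Z_{\tau\wedge\sigma_i})\Big),\\
Y_\tau[\varphi]&=\sum_{i=0}^K\Big((\varphi F_i)^+(Z_{\tau\wedge\sigma_{i+1}})-(\varphi F_i)^+(Z_{\tau\wedge\sigma_i})\Big).
\end{aligned}
\end{equation}
These are continuous martingales, they are linear in $\varphi$, and they satisfy \eqref{subord}. Moreover,
\begin{equation}\label{trivial}
\|X[\varphi]\|_{[\nu,\tau]}\le2\Big(\sum_i\|F_i\|_\infty\Big)\sup_{\nu\le u\le\tau}\CP|\varphi|(Z_u).
\end{equation}

\begin{prop}\label{window}
Let $k$ be a large integer, $\sum_i\|F_i\|_\infty\le2^{k/8}$ and $\eta\ge2^{-k/8}$. Let $\sigma$ be a stopping time, and let $s_-\le s_+$ be $\CF_\sigma$-measurable frequencies with $d_{Z_\sigma}(s_-,s_+)\le2^k$. Outside an event of probability $O(2^{-k})$, for all $t\in[s_-,s_+]$ and all $\tau\ge\sigma$,
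\[
\|X[\overline{B_t}]\|_{[\sigma,\tau]}\le\eta\quad\Longrightarrow\quad\big|Y_\tau[\overline{B_t}]-Y_\sigma[\overline{B_t}]\big|\lesssim k^3\eta .
\]
\end{prop}

\begin{proof}
We work on $\{\sigma<\zeta\}$, since the processes are constant after $\zeta$.

\smallskip\noindent\emph{Step 1: approximating frequencies.}
For each $l\ge k$, apply regularity with parameter $l$ to the run $(s_-,s_+]$ at the point $Z_\sigma$. There are only finitely many partitions, so the choice can be made measurable. Call the resulting runs the \emph{cells} of level $l$. Let $\xi_l$ be the infimum of the times $\tau\ge\sigma$ at which \eqref{regular}, with $l$ in place of $k$, fails. By the strong Markov property, $\Pr(\xi_l<\infty)\le A2^{-l}$.

An index $j\in(s_-,s_+]$ is \emph{detected} at level $l$ at the first time $\tau\ge\sigma$ when $\kappa(Z_\tau,a_j)\ge2^{-l}$. Fix a cell $J$ and a stopping time $\nu\ge\sigma$. On $\{\nu<\xi_l\}$, inequality \eqref{super} bounds the conditional expectation of the number of $j\in J$ detected at time $\nu$ or later by
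\[
\sum_{j\in J}\min\big(1,2^l\kappa(Z_\nu,a_j)\big)\le Al .
\]
Put $q=\lceil2Al\rceil$ and $\nu_0=\sigma$. For $i\ge1$, let $\nu_i$ be the first time by which at least $iq$ indices of $J$ have been detected. If $\nu_{i+1}<\infty$, then at least $q$ indices are detected at time $\nu_i$ or later. Markov's inequality gives
\[
\Pr(\nu_{i+1}<\xi_l)\le\tfrac12\Pr(\nu_i<\xi_l).
\]
Take $i=\lceil(A+1)l\rceil$ and sum over the cells and the levels. Outside an event of probability $O(2^{-k})$ we obtain, for all $l\ge k$, that $\xi_l=\infty$ and that each cell of level $l$ contains $O(l^2)$ indices that are ever detected at that level.

The \emph{nodes} of level $l$ at time $\tau$ are $s_-$, the endpoints of the cells, and the indices detected up to and including time $\tau$. For $t\in[s_-,s_+]$, let $s_l=s_l(t,\tau)$ be the largest node not exceeding $t$. The run $(s_l,t]$ lies in one cell and contains no detected index. Therefore
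\begin{equation}\label{close}
d_{Z_\tau}(s_l,t)\le Al2^{-l},\qquad\text{and $\tau\mapsto s_l(t,\tau)$ has $O(l^2)$ jumps.}
\end{equation}
For $l$ large enough, depending on the path, every index is detected at time $\sigma$, and then $s_l\equiv t$.

\smallskip\noindent\emph{Step 2: the exceptional event.}
The \emph{starting times} of level $l$ are $\sigma$ and the detection times of levels $l$ and $l+1$. On the good event of Step 1 there are $2^{O(l)}$ starting times and $2^{O(l)}$ nodes of these two levels. List both in order of appearance and truncate the lists at this deterministic length. Each listed time $\nu$ is a stopping time, and the listed nodes present at time $\nu$ are $\CF_\nu$-measurable.

Consider all such $\nu$, all pairs $s,s'$ of such nodes, and all $\vartheta$ with $\vartheta^{2^{l+1}}=1$. Apply Lemma \ref{JN} with $\lambda=Cl$, where $C$ is large. Outside an event of probability $O(2^{-l})$, the following statements hold for all these choices and all $\tau\ge\nu$.
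\begin{itemize}
\item[(a)] If $d_Z(s,s')\le Al2^{-l}$ on $[\nu,\tau]$, then $\|\log\Theta_{s,s'}(Z)\|_{[\nu,\tau]}\lesssim l^22^{-l}$.
\item[(b)] If $\varphi=\overline{B_s}-\vartheta\overline{B_{s'}}$ and $\CP|\varphi|(Z)\le2\cdot2^{-l/3}$ on $[\nu,\tau]$, then $\|Y[\varphi]\|_{[\nu,\tau]}\lesssim l\,2^{k/8-l/3}$.
\item[(c)] If $\|X[\overline{B_s}]\|_{[\nu,\tau]}\le3\eta$, then $\|Y[\overline{B_s}]\|_{[\nu,\tau]}\lesssim l\eta$.
\end{itemize}
Statement (c) is immediate, and (b) uses \eqref{trivial}. For (a), take as $Y$ a continuous branch of $\log\Theta_{s,s'}(Z)$, stopped when $d_Z(s,s')$ exceeds $Al2^{-l}$. It is locally a holomorphic function of $Z$, so \eqref{subord} holds with $X=\sqrt2\operatorname{Re}Y$. Also $|\operatorname{Re}Y|\le Al2^{-l}$ by \eqref{theta}.

We discard these events for all $l\ge k$. The rest of the proof is deterministic, and $t$ is fixed.

\smallskip\noindent\emph{Step 3: phases.}
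Let $\Phi_l(\tau)$ be the sum of the increments of $\log\Theta_{s_l,t}(Z)$ over the intervals of constancy of $s_l$ in $[\sigma,\tau]$. We have $\Theta_{s_l,t}=\Theta_{s_l,s_{l+1}}\Theta_{s_{l+1},t}$. Both nodes are at most $t$, so $d_Z(s_l,s_{l+1})\le Al2^{-l}$. There are $O(l^2)$ common intervals of constancy of $s_l$ and $s_{l+1}$, and each begins at a starting time of level $l$. Hence (a) gives
\[
|\Phi_l-\Phi_{l+1}|\lesssim l^42^{-l}.
\]
Since $\Phi_l\equiv0$ for large $l$, it follows that $|\Phi_l|\lesssim l^42^{-l}$.

On each interval of constancy of $s_l$, let $\vartheta_l$ be a $2^l$-th root of unity nearest to the initial value of $\Theta_{s_l,t}(Z)$. By the last bound, \eqref{theta} and \eqref{close},
\[
\CP|B_t-\vartheta_lB_{s_l}|^2(Z)=2-2\operatorname{Re}\big(\overline{\vartheta_l}\,\Theta_{s_l,t}(Z)\big)\lesssim l^42^{-l}
\]
throughout that interval. Put $\varphi_l=\overline{\vartheta_lB_{s_l}}$. As $k$ is large, the Cauchy-Schwarz inequality gives
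\begin{equation}\label{approx}
\CP|\overline{B_t}-\varphi_l|(Z)\le2^{-l/3}
\end{equation}
at all times after $\sigma$.

\smallskip\noindent\emph{Step 4: summation.}
Suppose that $\|X[\overline{B_t}]\|_{[\sigma,\tau]}\le\eta$. Let $V_l$ be the sum of the increments of $Y[\varphi_l]$ over the intervals of constancy of $s_l$ in $[\sigma,\tau]$. For large $l$ we have $V_l=Y_\tau[\overline{B_t}]-Y_\sigma[\overline{B_t}]$.

On a common interval of constancy, $\varphi_l-\varphi_{l+1}$ is a unimodular multiple of one of the functions in (b), and \eqref{approx} verifies the hypothesis of (b). Thus
\[
\sum_{l\ge k}|V_l-V_{l+1}|\lesssim\sum_{l\ge k}l^3\,2^{k/8-l/3}\lesssim k^3\eta .
\]
Finally, let $[\nu,\nu']\subset[\sigma,\tau]$ be one of the $O(k^2)$ intervals that make up $V_k$. By \eqref{trivial} and \eqref{approx},
\[
\|X[\varphi_k]\|_{[\nu,\nu']}\le2\eta+2\cdot2^{k/8-k/3}\le3\eta .
\]
So (c) yields $|V_k|\lesssim k^3\eta$, and the proof is complete.
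\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{sec:criterion}

For $z\in\D$, define a sublinear operator by
\[
\CD_zf(e^{ix})=\max_t\big|(\overline{B_t}f)^+(e^{ix})-(\overline{B_t}f)^+(z)\big| .
\]
The main estimate is the following.

\begin{prop}\label{local}
Let $|f|\le1$, $z\in\D$, and let $m_0$ be a large integer. Then
\[
\omega_z\big\{\CD_zf>Cm_0^3\,2^{-m_0}\big\}\lesssim2^{-m_0}+2^{m_0}\CP|f|(z).
\]
\end{prop}

We prove it in the next three subsections. Throughout, $Z$ starts at $z$, $g_t=(\overline{B_t}f)^+$, and $m_0$ is so large that
\begin{equation}\label{negligible}
5\cdot4^m\exp(-2^{m-1})\le2^{-m}\qquad\text{for }m\ge m_0 .
\end{equation}

\subsection{Selection of frequencies}
For each level $m>m_0$ we run a greedy algorithm along the path, starting from $Q=0$ at time $0$. Wait until the first time $\sigma_i<\zeta$ at which
\[
\max_t\big|\CP[\overline{B_t}(f-Q)](Z_{\sigma_i})\big|\ge2^{-m}.
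\]
Let $s_i$ be the least maximizing frequency and $\beta_i=\CP[\overline{B_{s_i}}(f-Q)](Z_{\sigma_i})$. Replace $Q$ by $Q+\beta_iB_{s_i}$ and repeat. Several updates may occur at the same time.

The process $\CP|f-Q|^2(Z)$ is a martingale between updates. Since $|B_{s_i}|=1$ on $\T$, it drops by exactly $|\beta_i|^2$ at the $i$-th update. Optional stopping gives $\Ex\sum_i|\beta_i|^2\le1$. We abort the algorithm, making no further updates, if an update would cause $\sum_i|\beta_i|^2$ to exceed $2^m$. This happens with probability at most $2^{-m}$. As $|\beta_i|\ge2^{-m}$, in all cases
\begin{equation}\label{budget}
\text{there are at most $8^m$ updates, and }\sum_i|\beta_i|\le4^m .
\end{equation}
Write $Q^m_\tau=\sum_{\sigma_i\le\tau}\beta_iB_{s_i}$. At level $m_0$ we make no updates, so $Q^{m_0}=0$.

Discard the event that some algorithm is aborted, and the event that $\CP|f|(Z)$ ever reaches $2^{-m_0}$. Their total probability is at most $2^{-m_0}+2^{m_0}\CP|f|(z)$. On the remaining event,
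\begin{equation}\label{residual}
\big|\CP[\overline{B_t}(f-Q^m_\tau)](Z_\tau)\big|\le2^{-m}\qquad\text{for all $m\ge m_0$, all $t$ and all $\tau<\zeta$.}
\end{equation}

For $m>m_0$, let $\CT_m$ consist of the time $0$ and the update times of levels $m_0+1,\dots,m$. Let $\Lambda_m(\tau)$ consist of the frequency $0$ and the frequencies selected at these levels up to and including time $\tau$. Each of these sets has $O(8^m)$ elements. For a frequency $t$, define
\[
\rho_m=\rho_m(t)=\min\big\{\sigma\in\CT_m:\ d_{Z_\sigma}(t,s)\le2^m\text{ for some }s\in\Lambda_m(\sigma)\big\},
\]
with $\rho_m=\zeta$ if there is no such $\sigma$. Set also $\rho_{m_0}=\zeta$. Then $\rho_{m+1}\le\rho_m$, and $\rho_m=0$ for large $m$. By \eqref{theta},
\begin{equation}\label{far}
\big|\CP[\overline{B_t}B_s](Z_\sigma)\big|\le\exp(-2^{m-1})\qquad\text{if }\sigma\in\CT_m,\ \sigma<\rho_m,\ s\in\Lambda_m(\sigma).
\end{equation}

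Let $X^{m,t}$ and $Y^{m,t}$ be the martingales \eqref{XY} with $\varphi=\overline{B_t}$, with the update times of level $m$ (padded by $\zeta$), and with $F_i$ the successive values of $f-Q$. The function $(\overline{B_t}B_s)^+$ equals $\Theta_{t,s}$ for $s>t$ and is constant for $s\le t$. Hence
\begin{align}
X^{m,t}_\tau&=\CP[\overline{B_t}(f-Q^m_\tau)](Z_\tau)-\CP[\overline{B_t}f](z)+\sum_{\sigma_i\le\tau}\beta_i\CP[\overline{B_t}B_{s_i}](Z_{\sigma_i}),\label{Xm}\\
Y^{m,t}_\tau&=g_t(Z_\tau)-g_t(z)-\sum_{\sigma_i\le\tau,\ s_i>t}\beta_i\big(\Theta_{t,s_i}(Z_\tau)-\Theta_{t,s_i}(Z_{\sigma_i})\big).\label{Ym}
\end{align}
In particular, $Y^{m_0,t}_\zeta=g_t(Z_\zeta)-g_t(z)$ and $Y^{m,t}_0=0$. We obtain a decomposition with finitely many nonzero terms:
\begin{equation}\label{telescope}
g_t(Z_\zeta)-g_t(z)=\sum_{m\ge m_0}\big(Y^{m,t}_{\rho_m}-Y^{m,t}_{\rho_{m+1}}\big)+\sum_{m\ge m_0}\big(Y^{m,t}_{\rho_{m+1}}-Y^{m+1,t}_{\rho_{m+1}}\big).
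\end{equation}
We shall bound the two terms of level $m$ by $O(m^32^{-m})$, for all $t$ at once, outside a further event of probability $O(2^{-m})$. Since $Z_\zeta$ has law $\omega_z$, summation over $m$ then proves Proposition \ref{local}.

\subsection{Change of time}
For $\sigma\in\CT_{m+1}$ and $s\in\Lambda_{m+1}(\sigma)$, consider the window
\[
\{t:\ d_{Z_\sigma}(t,s)\le2^{m+1}\}.
\]
Its endpoints are at distance at most $2^{m+2}$ for $d_{Z_\sigma}$. By \eqref{budget}, the functions $F_i$ of level $m$ satisfy
\[
\sum_i\|F_i\|_\infty\le(8^m+1)(4^m+1)\le2^{6m}.
\]
Apply Proposition \ref{window} to these $F_i$ and to each window, with $k=48m$ and $\eta=4\cdot2^{-m}$. There are $O(64^m)$ windows, indexed by the levels and numbers of the updates that define $\sigma$ and $s$. So the exceptional events have total probability $O(2^{-m})$.

Fix $t$ with $\rho_{m+1}<\rho_m$. Then $t$ belongs to one of the windows with $\sigma=\rho_{m+1}$. For $\tau<\rho_m$, the first term in \eqref{Xm} is at most $2^{-m}$ in modulus by \eqref{residual}. So is the sum, by \eqref{far}, \eqref{budget} and \eqref{negligible}. The middle term is constant. By continuity, $\|X^{m,t}\|_{[\rho_{m+1},\rho_m]}\le4\cdot2^{-m}$, and Proposition \ref{window} gives
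\[
\big|Y^{m,t}_{\rho_m}-Y^{m,t}_{\rho_{m+1}}\big|\lesssim m^32^{-m}.
\]

\subsection{Change of level}
For $\sigma\in\CT_{m+1}$, put
\[
G=Q^{m+1}_\sigma-Q^m_\sigma=\sum_{s'\in\Lambda_{m+1}(\sigma)}c_{s'}B_{s'},\qquad\text{so that}\quad\sum|c_{s'}|\le5\cdot4^m .
\]
For each such $\sigma$ and each $s\in\Lambda_{m+1}(\sigma)$, apply Lemma \ref{JN} from time $\sigma$ on to $\CP[\overline{B_s}G](Z)$ and $(\overline{B_s}G)^+(Z)$, with $\eta=4\cdot2^{-m}$ and $\lambda=Cm$. Again the exceptional events have total probability $O(2^{-m})$.

Fix $t$ and write $\rho=\rho_{m+1}$. If $\rho=0$, there is nothing to estimate. Otherwise, let $\sigma$ be the last time of $\CT_{m+1}$ strictly before $\rho$, and let $G$ be as above. Subtract the formulas \eqref{Ym} for levels $m$ and $m+1$ at time $\rho$. Updates made at time $\rho$ contribute nothing. For earlier updates, the terms $\beta_i\Theta_{t,s_i}(Z_{\sigma_i})$ add up to $O(2^{-m})$ by \eqref{far}, \eqref{budget} and \eqref{negligible}. Thus
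\begin{equation}\label{levelchange}
Y^{m,t}_\rho-Y^{m+1,t}_\rho=\sum_{s'>t}c_{s'}\Theta_{t,s'}(Z_\rho)+O(2^{-m}).
\end{equation}
If the sum is not empty, let $s$ be the least element of $\Lambda_{m+1}(\sigma)$ greater than $t$, and put
\[
\gamma=\sum_{s'\ge s}c_{s'}\Theta_{s,s'} .
\]
The sum in \eqref{levelchange} equals $\Theta_{t,s}(Z_\rho)\gamma(Z_\rho)$, so it suffices to bound $\gamma(Z_\rho)$. We have
\begin{equation}\label{split}
\CP[\overline{B_s}G]=\gamma+\sum_{s'\le t}c_{s'}\overline{\Theta_{s',s}} .
\end{equation}
There are no updates of levels $m$ or $m+1$ in $(\sigma,\rho)$. By \eqref{residual} for these two levels,
\[
\big|\CP[\overline{B_s}G](Z_\tau)\big|\le2\cdot2^{-m}\qquad\text{for }\sigma\le\tau\le\rho .
\]
For $s'\le t$ we have $|\Theta_{s',s}(Z_\sigma)|\le|\Theta_{t,s}(Z_\sigma)|\le\exp(-2^m)$ by \eqref{far}. So \eqref{split} gives $|\gamma(Z_\sigma)|\le3\cdot2^{-m}$. Also, \eqref{split} shows that $\gamma$ differs from $(\overline{B_s}G)^+$ by a constant. Our application of Lemma \ref{JN} therefore gives $|\gamma(Z_\rho)-\gamma(Z_\sigma)|\lesssim m2^{-m}$. We conclude that
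\[
\big|Y^{m,t}_{\rho_{m+1}}-Y^{m+1,t}_{\rho_{m+1}}\big|\lesssim m2^{-m}.
\]
In view of \eqref{telescope}, Proposition \ref{local} is proved. \qed

\subsection{The $L^p$ estimates}
Let $1<r\le2$ and let $f$ be bounded. We claim that, for all $z\in\D$,
\begin{equation}\label{quarter}
\int(\CD_zf)^{1/4}\,d\omega_z\lesssim_r\big(\CP|f|^r(z)\big)^{1/(4r)} .
\end{equation}
Normalize so that $\CP|f|^r(z)=1$. Write $f=\sum_{j\ge0}f_j$, where $f_0=f\mathbf 1_{\{|f|\le1\}}$ and $f_j=f\mathbf 1_{\{2^{j-1}<|f|\le2^j\}}$ for $j\ge1$. Then $\CP|f_j|(z)\lesssim2^{j(1-r)}$.

Let $q=(1+r)/2$ and let $h$ be a large integer. Apply Proposition \ref{local} to $2^{-j-2h}f_j$ with $m_0=h+\lceil qj\rceil$. Outside a set of harmonic measure $O\big(2^{-h}(2^{-qj}+2^{(q-r)j})\big)$ we get
\[
\CD_zf_j\lesssim(h+j)^3\,2^h\,2^{(1-q)j}.
\]
Since $1<q<r$, both bounds are summable in $j$. Hence $\omega_z\{\CD_zf>C_r4^h\}\lesssim_r2^{-h}$, which implies \eqref{quarter}.

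We finish with a standard sharp function argument, as in \cite{AP}. Let $M$ be the Hardy-Littlewood maximal operator, $M_rf=(M|f|^r)^{1/r}$, and let $M^\#$ be the Fefferman-Stein sharp maximal operator. For an arc $I$ there is a point $z$ such that the density of $\omega_z$ is $\gtrsim1/|I|$ on $I$, and $\CP|f|^r(z)\lesssim\inf_IM|f|^r$. With $c_z=\max_t|(\overline{B_t}f)^+(z)|$ we have
\[
\big|(\CC f)^{1/4}-c_z^{1/4}\big|\le(\CD_zf)^{1/4}.
\]
Moreover, $c_0\le\|f\|_1$. So \eqref{quarter} shows that $U=(\CC f)^{1/4}$ satisfies
\[
M^\#U+\|U\|_1\lesssim_r(M_rf)^{1/4}\qquad\text{on }\T .
\]
We now use three classical facts about $v\in A_p$; see \cite[Chapter IV]{GR}. First, $v\in A_{p/r}$ for some $1<r<\min(p,2)$. Second, $M_r$ is then bounded on $L^p(v)$. Third, the Fefferman-Stein inequality
\[
\|U\|_{L^{4p}(v)}\lesssim_{p,v}\big\|M^\#U+\|U\|_1\big\|_{L^{4p}(v)}
\]
holds for $U\in L^{4p}(v)$. Our $U$ is in this space, because $f$ is bounded and there are finitely many frequencies. Together these facts give $\|\CC f\|_{L^p(v)}\lesssim_{p,v}\|f\|_{L^p(v)}$. Theorem \ref{criterion} follows from \eqref{closedform} and the density of bounded functions. \qed

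\section{Proof of Theorem \ref{reorder}}\label{sec:reorder}

\subsection{The balanced order}
Let $\CB$ be a finite collection of points of $\D$, counted with multiplicity. For $l\ge0$, let $\CB^l$ consist of the points with $2^{-l-1}<1-|a|\le2^{-l}$. Rank the points of each $\CB^l$ as $0,1,2,\dots$ by increasing argument in $[0,2\pi)$, with $\arg0=0$. Give the point of rank $\sum_h\epsilon_h2^h$, $\epsilon_h\in\{0,1\}$, the van der Corput label
\[
\sum_h\epsilon_h2^{-h-1}\in[0,1).
\]
The \emph{balanced order} lists all points of $\CB$ by increasing label. Ties are broken arbitrarily in both steps.

For a dyadic interval $\Delta=[i2^{-h},(i+1)2^{-h})\subset[0,1)$, let $\CB_\Delta$ be the collection of points with label in $\Delta$. It is a run in the balanced order, and it meets each $\CB^l$ in the points whose ranks lie in one residue class modulo $2^h$. Put $u(w)=\sum_{a\in\CB}\kappa(w,a)$.

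\begin{lemma}\label{balanced}
For all $w\in\D$, all dyadic $\Delta$ and all $0<\delta\le1/2$,
\begin{align}
\sum_{a\in\CB_\Delta}\min(\kappa(w,a),\delta)&\lesssim|\Delta|\,u(w)+\delta\log\frac1\delta,\label{upper}\\
|\Delta|\,u(w)&\lesssim1+\sum_{a\in\CB_\Delta}\kappa(w,a).\label{lower}
\end{align}
\end{lemma}

\begin{proof}
The points of $\CB^l$ with argument in a given arc form at most two strings of consecutive ranks. So the number of them in $\CB_\Delta$ differs from $|\Delta|$ times their total number by at most $2$. Let $\psi\ge0$ be a function on the circle whose superlevel sets are arcs. Integrating over the levels, we get
\begin{equation}\label{discrepancy}
\Big|\sum_{a\in\CB^l\cap\CB_\Delta}\psi(\arg a)-|\Delta|\sum_{a\in\CB^l}\psi(\arg a)\Big|\le2\max\psi .
\end{equation}
With $y=1-|w|$, we have for $a\in\CB^l$
\[
\kappa(w,a)\sim\psi_l(\arg a),\qquad\psi_l(x)=\frac{y2^{-l}}{(y+2^{-l})^2+\operatorname{dist}(x,\arg w)^2},
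\]
where the distance is taken on the circle. Since $\max\psi_l\le\min(2^ly,2^{-l}/y)$,
\[
\sum_l\max\psi_l\lesssim1,\qquad\sum_l\min(\max\psi_l,\delta)\lesssim\delta\log\frac1\delta .
\]
Apply \eqref{discrepancy} to $\min(\psi_l,\delta)$ and to $\psi_l$, and sum over $l$.
\end{proof}

\begin{lemma}\label{oneblock}
Let $\delta=2^{-k}$, $k\ge1$, and let $I$ be a run of $\CB$ in the balanced order with $d_z(I)\le1/\delta$. Then $I$ can be cut into $O(\delta^{-4})$ runs for which the inequality in \eqref{regular} holds, with an absolute constant $A$, with probability at least $1-\delta^2$.
\end{lemma}

\begin{proof}
Let $h\le1$ be the largest power of two with $hu(z)\le\delta^3$. Cut $I$ along the runs $\CB_\Delta$ with $|\Delta|=h$. By \eqref{super}, with probability at least $1-\delta^2$ we have $hu(Z_\tau)\le\delta$ for all $\tau$. On this event \eqref{upper} gives \eqref{regular}.

It remains to count the pieces. We may assume $h<1$, so that $h\sim\delta^3/u(z)$. By \eqref{lower}, there is a power of two $H\sim1/(\delta u(z))$ such that, if $H\le1$, every $\CB_\Delta$ with $|\Delta|=H$ has mass greater than $1/\delta$ at $z$. Then $I$ contains none of these runs, so its labels lie in at most two dyadic intervals of length $H$. If $H>1$, the labels trivially lie in one interval of length $H$. In both cases there are $O(1+H/h)=O(\delta^{-4})$ pieces.
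\end{proof}

Thus every finite sequence, put in the balanced order, is regular with an absolute constant.

\subsection{Infinite sequences}
Let $(b_j)$ be the given sequence. Put $\varepsilon_j=1-|b_j|^2$ and $y=1-|z|^2$. Then
\begin{equation}\label{crude}
\tfrac14y\varepsilon_j\le\kappa(z,b_j)\le4\min\big(y/\varepsilon_j,\ \varepsilon_j/y\big).
\end{equation}
We shall choose $0=n_0<n_1=1<n_2<\cdots$ and put each block $(n_{i-1},n_i]$ in its balanced order. Write $u_i(z)$ for the mass of the $i$-th block and $M_i=\sum_{j\le n_i}1/\varepsilon_j$. The blocks will have the following property.
\begin{itemize}
\item[$(*)$] If $\delta=2^{-k}$, $k\ge1$, and $d_z(I)\le1/\delta$, then the run $I$ splits into at most two runs of mass at most $\delta^2$ at $z$, and $O(k)$ runs each contained in a single block.
\end{itemize}

Suppose first that $\sum\varepsilon_j=\infty$. Choose $n_{i+1}$ so that $\sum_{n_i<j\le n_{i+1}}\varepsilon_j\ge32M_i$. By \eqref{crude},
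\[
u_{i+1}\ge2(u_1+\dots+u_i)\qquad\text{everywhere in }\D .
\]
The blocks with $u_i(z)\le\delta^2/2$ therefore form an initial run of mass at most $\delta^2$. There are $O(k)$ blocks with $\delta^2/2<u_i(z)\le1/\delta$. The run $I$ contains none of the later blocks, so it meets at most two of them. This proves $(*)$.

Suppose now that $\sum\varepsilon_j<\infty$. Choose $n_{i+1}$ so that $M_{i+1}\ge2M_i$ and $\sum_{j>n_{i+1}}\varepsilon_j\le1/M_i$. By \eqref{crude}, the first $i$ blocks have total mass at most $4yM_i$, and the blocks after the $(i+1)$-th have total mass at most $4/(yM_i)$. Only $O(k)$ indices $i$ satisfy $\delta^2/4<yM_i<4\delta^{-2}$. So $(*)$ holds again.

We can now verify regularity. By \eqref{super}, a run of mass at most $\delta^2$ at $z$ keeps mass at most $\delta$ for all time, with probability at least $1-\delta$. We leave such runs uncut, and apply Lemma \ref{oneblock} to the other runs in $(*)$. This gives $O(k\delta^{-4})$ pieces, and \eqref{regular} fails with probability $O(\delta+k\delta^2)=O(\delta)$. Hence the reordered sequence is $A$-regular with an absolute $A$. Theorem \ref{criterion} gives \eqref{mainbound} and its weighted version.

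Finally, let $f\in H^p$, and let $g$ be the $L^p$ limit of $S_Nf$, which exists by \cite{CP}. For $N'\ge N$ we have $S_{N'}f-S_Nf=S_{N'}(g-S_Nf)$. Therefore
\[
\Big\|\sup_{N'\ge N}|S_{N'}f-S_Nf|\Big\|_p\lesssim_p\|g-S_Nf\|_p\to0 .
\]
So $S_Nf\to g$ almost everywhere, and $g=f$ under \eqref{basis}. \qed

\section{Proof of Theorem \ref{porous}}\label{sec:porous}

\subsection{Upper bound}
Let $E$ be porous and nonempty. Define
\[
\Gamma_z(w)=\sup_{a\in E}\frac{\kappa(w,a)}{\kappa(z,a)} .
\]
This function is continuous in $w\in\D$, with $\Gamma_z(z)=1$ and $\Gamma_z(w')\le\Gamma_z(w)\Gamma_w(w')$. For $L>1$, let $h(L)$ be the supremum over $z$ of the probability that $\Gamma_z(Z)$ reaches $L$, where $Z$ starts at $z$. The strong Markov property gives
\begin{equation}\label{submult}
h(LL')\le h(L)h(L').
\end{equation}

We show that $h(L_0)\le1-c_0$ for some $L_0$ and $c_0>0$ depending only on $R$. The function $\kappa$, the porosity constant, and Brownian motion up to a time change are invariant under automorphisms of $\D$. So we may assume that $z=0$ and, after a rotation, that $|a-1|\ge3c$ for all $a\in E$, where $0<c=c(R)<1/2$. Consider the domain
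\[
\Omega=\{|w|<1-c\}\cup\{w\in\D:\ |w-1|<2c\}.
\]
For $w\in\Omega$ and $a\in E$ we have $|1-\overline aw|\ge\max(1-|w|,|a-w|)\ge c$. Hence
\[
\Gamma_0(w)=\sup_{a\in E}\frac{1-|w|^2}{|1-\overline aw|^2}\le c^{-2}.
\]
With a positive probability depending only on $c$, the path stays in $\Omega$ until it hits $\T$. Thus $L_0=2c^{-2}$ works.

By \eqref{submult}, there is $\beta=\beta(R)$ with $h(2^{\beta k})\le2^{-k}$ for all $k\ge1$. Take any sequence in $E$ and a run $I$ with $d_z(I)\le2^k$. Cut $I$ from left to right into maximal runs, each of which is a single index or has mass at most $2^{-(\beta+1)k}$. Two consecutive runs have total mass greater than $2^{-(\beta+1)k}$, so there are $O(2^{(\beta+2)k})$ runs. With probability at least $1-2^{-k}$, the process $\Gamma_z(Z)$ stays below $2^{\beta k}$. In that case the left side of \eqref{regular} is at most $2^{-k}$ for every run. The sequence is therefore $A$-regular with $A=A(R)$, and Theorem \ref{criterion} proves (1).

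\subsection{Lower bound}
We use a limiting form of the configuration in \cite{M1}; see also \cite{M2}. Suppose that $E$ is not porous. Then there are points $z_\nu$ such that $m_{z_\nu}(E)$ meets every half-plane within distance $\nu$ of the origin. In particular, every point of $\T$ is the limit of a sequence whose $\nu$-th term lies in $m_{z_\nu}(E)$.

Fix $0<\epsilon<1$, let $N$ be large, and put $x_l=2\pi l/N$ for $1\le l\le N$. Choose $b_l\in m_{z_\nu}(E)$ tending to $e^{ix_l}$ as $\nu\to\infty$. List $b_1,\dots,b_N$ in this order, repeating $b_l$ exactly $\lfloor\epsilon/(N(1-|b_l|^2))\rfloor$ times. Let $\widetilde B_j$ be the Blaschke product formed by the first $j$ groups. We have
\[
\overline{m_b(0)}\,m_b(e^{ix})=1-\frac{1-|b|^2}{1-\overline be^{ix}},\qquad\frac1{1-e^{ix}}=\frac12+\frac i2\cot\frac x2 .
\]
As $\nu\to\infty$, it follows that $|\widetilde B_N(0)|^2\to e^{-\epsilon}$ and, uniformly away from the points $x_l$,
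\[
\overline{\widetilde B_j(0)}\,\widetilde B_j(e^{ix})\to\exp\Big(-\frac{\epsilon j}{2N}-i\psi_j(x)\Big),\qquad\psi_j(x)=\frac{\epsilon}{2N}\sum_{l\le j}\cot\frac{x-x_l}2 .
\]

Consider the points $x\in[1,2]$ at distance at least $\pi/(2N)$ from all $x_l$. They form a set of length at least $1/3$. For such $x$, the terms of $\psi_j(x)$ with $x_l<x$ are positive and at most $\epsilon$, and their sum is $\gtrsim\epsilon\log N$. If $N$ is large in terms of $\epsilon$, then $\psi_j(x)\in[1,2]$ for some $j$. For this $j$, the limit above is at distance at least $\sin1$ from $1$.

Take $\nu$ large, write $z=z_\nu$, and pull the zeros back by $m_z$. We obtain a finite sequence $a_1,\dots,a_n$ in $E$ such that
\begin{gather}
\int\big|1-\overline{B_n(z)}B_n\big|^2\,d\omega_z=1-|B_n(z)|^2\le2\epsilon,\label{smallnorm}\\
\omega_z\Big\{\max_{t\le n}\big|1-\overline{B_t(z)}B_t\big|\ge\frac12\Big\}\ge\frac1{20}.\label{largemax}
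\end{gather}
Let $e_z(w)=1/(1-\overline zw)$, and test $T$ on the reproducing kernel
\[
f=\big(1-\overline{B_n(z)}B_n\big)e_z,\qquad\text{for which}\qquad S_tf=\big(1-\overline{B_t(z)}B_t\big)e_z,\quad t\le n .
\]

Fix $1<p<\infty$, and let $\mu_z$ be the probability measure on $\T$ with density proportional to $|e_z|^p$. The measures $\mu_z$ and $\omega_z$ are mutually absolutely continuous, uniformly in $z$. Indeed, on the set $\operatorname{dist}(x,\arg z)\le L(1-|z|)$ their densities are comparable, with constants depending only on $L$ and $p$. Its complement has measure $O_p(L^{1-p})$ for $\mu_z$ and $O(L^{-1})$ for $\omega_z$.

Consequently, \eqref{largemax} gives $\|Tf\|_p\gtrsim_p\|e_z\|_p$. On the other hand, \eqref{smallnorm} and the bound $|1-\overline{B_n(z)}B_n|\le2$ give $\|f\|_p/\|e_z\|_p\to0$ as $\epsilon\to0$. So the $L^p$ norms of $T$ for these finite sequences tend to infinity, for every $1<p<\infty$.

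To finish, concatenate the sequences obtained for $\epsilon=1/2,1/3,\dots$, and insert between them enough copies of a fixed point of $E$ to ensure \eqref{basis}. Suppose that one of the finite sequences begins after index $s$ and has partial sum operators $S'_t$. Then $S_{s+t}(B_sf)=B_sS'_tf$ for $f\in H^2$ and all $t$ up to its length. The operator $T$ of the concatenated sequence is therefore unbounded on every $L^p$, $1<p<\infty$. This proves (2). \qed

\end{document}
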